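\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\head}[1]{\par\smallskip\noindent\textit{#1.}\enspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crs}{\operatorname{cr}}
\title[Crossings of a geometric graph]{The maximum number of crossings of a geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009, Alpert, Feder, and Harborth found the maximum number of crossings
in a straight-line drawing of a $d$-regular graph on $n$ vertices when
$n+d$ is odd. For even $n$ and $d$ they conjectured a formula that involves
a greatest common divisor.

We prove their conjecture. We also show that a geometric graph with $n$
vertices and $m$ edges has at least $\binom d2m-\binom{d+1}3n$ pairs of
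disjoint edges, for every integer $d\ge1$. This extends a theorem of
Chernega, Polyanskii, and Sadykov to all geometric graphs. It gives the
exact maximum number of crossings for prescribed $n$ and $m$, except when
$m$ lies in certain explicit intervals. All the results hold for
pseudolinear drawings.
\end{abstract}

\maketitle

\section{Introduction}

In 1923, Steinitz~\cite{steinitz} studied how often a polygon with an even
number of sides can cross itself; see also Furry and Kleitman~\cite{furry}.
In 1993, Dillencourt, Mount, and Saalfeld~\cite{dms} posed the analogous
problem for two simple polygons. After an almost sharp bound of Ackerman,
Keszegh, and Rote~\cite{akr}, it was solved by Seo and by Ackerman
(see~\cite{ackerman}), and Bakaev~\cite{bakaev} extended the solution to
pseudolines. In both problems the difficulty is a parity obstruction that
forces additional pairs of disjoint sides. We consider the general question:
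\emph{How many crossings can a geometric graph have, given its numbers of
vertices and edges, or given that it is regular?}

A \emph{geometric graph} $G$ has vertices in general position in the plane
and straight edges. Write $\crs(G)$ for the number of crossing pairs of
edges and $D(G)$ for the number of disjoint pairs. For regular graphs,
Alpert, Feder, and Harborth settled one of the two parity cases.

\begin{theorem}[\cite{afh}]\label{thm:afh}
If $d<n$ and $n+d$ is odd, the maximum number of crossings of a $d$-regular
geometric graph on $n$ vertices is $\frac{nd}{24}(3nd-2d^2-6d+2)$.
\end{theorem}

In the remaining case $n$ and $d$ are both even. For this case they gave a
construction and conjectured that it is optimal. We confirm the conjecture.

\begin{theorem}\label{thm:regular}
Let $n$ and $d$ be even, $2\le d\le n-2$, and put $k=(n-d)/2$ and
$g=\gcd(n,k)$. The maximum number of crossings of a $d$-regular geometric
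graph on $n$ vertices is
\[
 \frac{nd}{24}(3nd-2d^2-6d-1)-
 \begin{cases}0&\text{if $n/g$ is even},\\
 g(2d-3)/4&\text{if $n/g$ is odd}.\end{cases}
\]
\end{theorem}

For arbitrary degrees, the starting point is the theorem of Hopf and
Pannwitz~\cite{hopf}: a geometric graph with more edges than vertices has
two disjoint edges. A vertex is \emph{pointed} if it lies outside the convex
hull of its neighbors. Chernega, Polyanskii, and Sadykov~\cite{cps} proved
that $D(G)\ge\frac n2\binom{2m/n}3$ if $G$ has $n$ vertices and $m\ge n/2$
edges and all its vertices are pointed. We remove the last hypothesis and
strengthen the bound.

\begin{theorem}\label{thm:disjoint}
For every geometric graph $G$ with $n$ vertices and $m$ edges and every
integer $d\ge1$,
\[
 D(G)\ge\binom d2m-\binom{d+1}3n .
\]
In particular, $D(G)\ge\frac n2\binom{2m/n}3$ whenever $m\ge n/2$.
\end{theorem}

Thus $D(G)\ge(\frac23-o(1))m^3/n^2$ as $m/n\to\infty$. This is a counterpart
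of the crossing lemma for disjoint pairs, and the constant $\frac23$ is
optimal. For integers $d\ge0$ put
\[
 L_d(m)=\Bigl(\binom{d+2}2-1\Bigr)m-\binom{d+2}3n .
\]

\begin{theorem}\label{thm:edges}
Let $0\le m\le\binom n2$ and $d=\lfloor2m/n\rfloor$. A geometric graph with
$n$ vertices and $m$ edges has at most $\binom m2-L_d(m)$ crossings. The
bound is attained by $m$ longest chords of a regular $n$-gon, unless
$|2m-\delta n|<\delta$ for some integer $\delta\equiv n\pmod2$. In that
case such chords miss it by at most $\delta(\delta+2)/8$.
\end{theorem}

Among the $n+1$ values of $m$ with $|2m-\delta n|\le n$, only $\delta-1$ are
exceptional. We expect the longest chords to be optimal for these values
too, but we do not prove this. Theorems~\ref{thm:regular}--\ref{thm:edges}
remain true for pseudolinear drawings (Section~\ref{sec:pseudo}).

Everything rests on an exact formula for $D(G)$. In Section~\ref{sec:sep} we
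prove it and deduce the inequalities in Theorems~\ref{thm:disjoint}
and~\ref{thm:edges}. In Section~\ref{sec:count} we turn it into a sum of
local defects and prove Theorem~\ref{thm:regular}. The main step shows that
an almost extremal drawing, even if it is not in convex position, carries a
cyclic numbering like that of a convex polygon. The proof ends with an
alternation along an odd cycle, as does the odd-corner lemma
in~\cite{bakaev}.

\section{The separation lemma}\label{sec:sep}

After a small perturbation, no two lines spanned by vertices are parallel.
For distinct vertices $x,y$, adjacent or not, let $l(x,y)$ and $r(x,y)$ be
the numbers of neighbors of $x$ strictly to the left and strictly to the
right of the line directed from $x$ to $y$.

The terms of the next formula that belong to edges $xy$ are the quantities
counted in~\cite{afh}. With the other pairs included it becomes an identity.
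It is a version for graphs of the classical relations between crossings and
double tangents; see Banchoff~\cite{banchoff} for polygons.

\begin{lemma}[Separation lemma]\label{lem:sep}
Summing over all unordered pairs of vertices, we have
\[
 2D(G)=\sum_{\{x,y\}}\bigl(l(x,y)\,l(y,x)+r(x,y)\,r(y,x)\bigr).
\]
\end{lemma}

\begin{proof}
The term of $\{x,y\}$ counts the pairs of edges $xu,yv$ such that the line
$xy$ strictly separates $u$ from $v$. Such edges are disjoint. Conversely,
take two disjoint edges. If their four endpoints are in convex position,
the lines through two endpoints that separate the other two are the two
diagonals. Each joins an end of one edge to an end of the other. If one
endpoint is inside the triangle of the others, the separating lines are the
three lines through it. One of them contains an edge, and the other two
join ends of different edges. So the pair is counted exactly twice.
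\end{proof}

\head{Score observation}
Fix a vertex $x$. The relation ``$v$ is to the left of the line from $x$ to
$u$'' is a tournament on the neighbors of $x$, with out-degrees $l(x,u)$ and
in-degrees $r(x,u)$. As in every tournament, any $q$ of the out-degrees sum
to at least $\binom q2$ (Landau's condition). Also
$\sum_u\binom{l(x,u)}2\le\binom{\deg x}3$, since the left side counts the
transitive triples. The same holds for $r$. If $x$ is pointed, the
tournament is transitive and the last inequality is an equality.

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Write $t_+=\max(t,0)$ and put
$\varphi(a)=\sum_{j=1}^{d-1}(j-a)_+$. This is $\binom{d-a}2$ for
$0\le a\le d$ and zero for $a\ge d$. For integers $0\le a,b\le d$,
\[
 ab+\varphi(a)+\varphi(b)=\binom d2+\frac{(d-a-b)(d-a-b-1)}2\ge\binom d2 .
\]
The inequality persists when $a$ or $b$ is increased beyond $d$.

If exactly $q$ neighbors $u$ of $x$ satisfy $l(x,u)<j$, then
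\[
 \sum_u\bigl(j-l(x,u)\bigr)_+\le jq-\binom q2\le\binom{j+1}2 .
\]
Summing over $j$ gives $\sum_u\varphi(l(x,u))\le\binom{d+1}3$. Consequently
\[
 \sum_{xy\in E(G)}l(x,y)\,l(y,x)\ge\binom d2m-\binom{d+1}3n ,
\]
and likewise for $r$. Lemma~\ref{lem:sep} gives the first assertion. This
linear function of $m$ agrees with $\frac n2\binom{2m/n}3$ at $2m/n=d$ and
at $2m/n=d+1$. The cubic $\binom t3$ is convex for $t\ge1$, so the choice
$d=\lfloor2m/n\rfloor$ gives the second assertion.
\end{proof}

Every pair of edges is crossing, adjacent, or disjoint. Thus
\begin{equation}\label{eq:crossings}
 \crs(G)=\binom m2-\sum_x\binom{\deg x}2-D(G).
\end{equation}
Since $\binom a2\ge da-\binom{d+1}2$ for every integer $a\ge0$,
Theorem~\ref{thm:disjoint} yields $\crs(G)\le\binom m2-L_d(m)$ for all
$d\ge1$, and the case $d=0$ is trivial. This is the upper bound in
Theorem~\ref{thm:edges}. For $m=nd/2$ it is the bound in
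Theorem~\ref{thm:afh}.

\section{The counting argument}\label{sec:count}

Let $G$ be $d$-regular with $n$ and $d$ even, and put $h=d/2$. Every vertex
has $2k-1$ non-neighbors. Since $g$ divides both $k$ and $d=n-2k$, we have
$g\le k$ and $g\le d$. Define the \emph{excess}
\[
 X=D(G)-\frac n2\binom d3-\frac{nh}4 .
\]
By~\eqref{eq:crossings}, the upper bound in Theorem~\ref{thm:regular} says
that $X\ge0$, and that $X\ge g(h-\frac34)$ if $n/g$ is odd.

\subsection{Defects}

Put $\sigma(x,y)=\frac12\bigl(l(x,y)-r(x,y)\bigr)$, and define
\[
 \eta(xy)=\sigma(x,y)+\sigma(y,x)\ \text{ for an edge},\qquad
 b(xy)=h^2+\sigma(x,y)\sigma(y,x)\ \text{ for a non-edge}.
\]
Both are integers. In Lemma~\ref{lem:sep}, a non-edge contributes $b(xy)$
to $D(G)$, and an edge contributes
\[
 \frac{(d-1)^2}4+\sigma(x,y)\sigma(y,x)
 =\frac{(d-1)^2}4+\frac{\eta(xy)^2-\sigma(x,y)^2-\sigma(y,x)^2}2 .
\]
By the score observation, the sum of $\sigma(x,u)^2$ over the neighbors $u$
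of $x$ is at most $(d^3-d)/12$. It follows that
\begin{equation}\label{eq:excess}
 X\ge\frac14\sum_x\Bigl(\sum_{u\sim x}\eta(xu)^2-h\Bigr)
      +\sum_{\text{non-edges }xy}b(xy),
\end{equation}
with equality if all vertices are pointed.

\head{Balance rule}
For every vertex $x$,
\begin{equation}\label{eq:balance}
 \mu(x):=\sum_{u\sim x}\eta(xu)=-\sum_{y\not\sim x}\sigma(y,x),
\end{equation}
where the last sum is over the $2k-1$ non-neighbors. Indeed,
$\sum_{u\sim x}\sigma(x,u)=0$ because the out-degrees and the in-degrees of
a tournament have the same sum. Moreover $\sum_{y\ne x}\sigma(y,x)=0$,
because an edge $yv$ avoiding $x$ makes opposite contributions to
$\sigma(y,x)$ and $\sigma(v,x)$.

\smallskip
For each non-edge $xy$ choose signs $s(x,y)=-s(y,x)\in\{\pm1\}$ with
$s(x,y)\bigl(\sigma(x,y)-\sigma(y,x)\bigr)\ge0$, and put
$i(x,y)=h-s(x,y)\sigma(x,y)$. This is a nonnegative integer, and the
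\emph{defect} $t=i(x,y)+i(y,x)$ is at most $2h$. We have
\begin{equation}\label{eq:b}
 b(xy)=ht-i(x,y)\,i(y,x).
\end{equation}
Call the non-edge \emph{clean} if $t=0$, \emph{light} if $t=1$, and
\emph{heavy} if $t\ge2$. It is clean exactly when all neighbors of $x$ and
of $y$ lie on the same side of the line $xy$. If it is light, this fails
for just one neighbor of one endpoint, and we call that endpoint the
\emph{owner}. A vertex $x$ is \emph{skew} if it lies on no heavy non-edge
and $\bigl|\sum_{y\not\sim x}s(x,y)\bigr|\ge3$. Let
\[
 W=2\cdot\#\{\text{heavy non-edges}\}+\#\{\text{light non-edges}\}
   +\#\{\text{skew vertices}\}.
\]

\begin{lemma}[Defect bound]\label{lem:defect}
We have $X\ge(h-\frac34)W$.
\end{lemma}

\begin{proof}
Put $E(x)=\sum_{y\not\sim x}i(y,x)$. By~\eqref{eq:balance},
$\mu(x)=\sum_{y\not\sim x}s(x,y)\bigl(h-i(y,x)\bigr)$. The number of signs
in this sum is odd. Hence $|\mu(x)|\ge h-E(x)$, and $|\mu(x)|\ge3h-E(x)$ if
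$x$ is skew. Every integer $\eta$ satisfies $\eta^2\ge|\eta|$ and
$\eta^2\ge3|\eta|-2$. So the contribution of $x$ to~\eqref{eq:excess} is at
least $-\frac14E(x)$, and at least $h-\frac34E(x)$ if $x$ is skew.

Charge these negative terms to the non-edges that produce them. A light
non-edge has $b=h$ and pays at most $\frac34$. A heavy non-edge has no skew
endpoint, so it pays $t/4$. By~\eqref{eq:b} it retains at least
$ht-t^2/4-t/4$. This concave function equals $2h-\frac32$ at $t=2$, and it
equals $h^2-h/2\ge2h-\frac32$ at $t=2h$. Each skew vertex retains $h$.
\end{proof}

\subsection{Perfect vertices}

In this subsection and the next one, assume that $d\ge4$ and $W<g$. A vertex
that is not pointed lies on no clean non-edge, which would give
$W\ge2k-1\ge g$. So every vertex $x$ is pointed, and its edges span a convex
\emph{cone} $C_x$ with apex $x$ and angle less than $\pi$. Its reflection in
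$x$ is the \emph{back cone} $C_x^-$.

Choose a directed line through $x$ that points into $C_x$, has $h$ neighbors
of $x$ on each side, and contains no other vertex. Call it the \emph{axis}
of $x$. Its ray in $C_x^-$ is the \emph{back ray}. Let $P(x)$ and $Q(x)$ be
the sets of non-neighbors of $x$ to the right and to the left of the axis.

\head{Alignment rule}
Let $xy$ be a clean or light non-edge. At least $d-1$ neighbors of each
endpoint lie on one common side of the line $xy$. As $d\ge4$, both axes
point into that side. Therefore
\[
 y\in P(x)\iff x\in Q(y)\iff s(x,y)=1 .
\]

\smallskip
Call $z$ \emph{tame} if it lies on no heavy non-edge, is not skew, and has
no non-neighbor in $C_z$. The alignment rule shows that
$\{|P(z)|,|Q(z)|\}=\{k-1,k\}$ for tame $z$. Call $y$ \emph{perfect} if it is
tame, owns no light non-edge, and lies in $C_z^-$ only for tame vertices
$z$. In particular, $C_y\cup C_y^-$ contains no non-neighbor of a perfect
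vertex $y$, and the alignment rule applies to every non-edge at $y$.

\begin{lemma}[Few exceptions]\label{lem:few}
At most $W$ vertices are not perfect.
\end{lemma}

\begin{proof}
If a non-neighbor $y$ of $z$ lies in $C_z\cup C_z^-$, then $zy$ is heavy or
is a light non-edge owned by $z$. Conversely, if $z$ owns $zy$, then
$y\in C_z\cup C_z^-$. Charge each vertex $z$ that is not tame to a heavy
non-edge at $z$, to its own skewness, or to a light non-edge $zy$ with
$y\in C_z$ that it owns. Charge each tame owner $z$ to a light non-edge $zy$
that it owns; here $y\in C_z^-$. Every remaining vertex $y$ that is not
perfect is tame and lies in $C_z^-$ for some $z$ that is not tame. Charge it
to $zy$, which is light and owned by $z$. A heavy non-edge is charged at
most twice. The three kinds of light non-edges used are different, so each
is charged at most once.
\end{proof}

\head{Divergence rule}
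Let $y$ be perfect. Fewer than $d$ non-neighbors $v$ of $y$ have a neighbor
that is separated from $C_y$ by the line $yv$. Indeed, each such non-edge
$yv$ is not clean, and $W<g\le d$.

\subsection{A cyclic numbering}

A corner of a triangle spanned by vertices is \emph{reflex} if its back ray
enters the triangle. Let $\rho(x,y,z)$ be the number of reflex corners of
the triangle $xyz$. For distinct vertices $x,y$ define
\[
 J(x,y)=1+\sum_{z\ne x,y}n_z,\qquad
 n_z=\begin{cases}
 \rho(x,y,z)&\text{if $z$ is left of the line from $x$ to $y$},\\
 1-\rho(x,y,z)&\text{if $z$ is right of it}.
 \end{cases}
\]
Clearly $J(x,y)+J(y,x)=n$. In convex position there are no reflex corners,
and $J(x,y)$ is the number of counterclockwise steps from $x$ to $y$. The
next lemma shows that $J$ is a difference in every position.

\begin{lemma}[Numbering]\label{lem:number}
There are integers $c(x)$ such that $c(y)-c(x)\equiv J(x,y)\pmod n$ for all
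distinct vertices $x,y$.
\end{lemma}

\begin{proof}
Fix a real angle $\theta_x$ for the direction of the axis of $x$. Let
$\psi(x,z)\in(\theta_x-\pi,\theta_x+\pi)$ be the direction from $x$ to $z$.
The numbers
\[
 e(x,z)=\frac{\psi(x,z)-\psi(z,x)+\pi}{2\pi}
\]
are integers, and $e(x,z)+e(z,x)=1$. In a counterclockwise triangle $xyz$,
the difference $\psi(x,z)-\psi(x,y)$ is the angle at $x$, decreased by
$2\pi$ if $x$ is reflex. The three angles sum to $\pi$, so
$e(x,y)+e(y,z)+e(z,x)=1+\rho(x,y,z)$. For a clockwise triangle this sum is
$2-\rho(x,y,z)$. In both cases $e(y,z)-e(x,z)=n_z-e(x,y)$. With
$c(x)=\sum_{z\ne x}e(x,z)$ we obtain $c(y)-c(x)=J(x,y)-n\,e(x,y)$.
\end{proof}

\begin{lemma}[Order lemma]\label{lem:order}
Let $x$ and $y$ be perfect. If $xy$ is an edge, then $|P(x)|<J(x,y)<n$. If
$y\in P(x)$, then $0<J(x,y)\le|P(x)|$.
\end{lemma}

\begin{proof}
Draw the line $xy$ horizontally, with $x$ on the left. For $z$ below this
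line, the corner $z$ is reflex exactly when $x$ is to the right of the axis
of $z$ and $y$ is to the left of it. For $z$ above the line the two sides
are exchanged.

\head{The adjacent case}
If $x$ were reflex in a triangle $xyz$, then $y\in C_x$ would force
$z\in C_x^-$, which is impossible. The same applies to $y$. Hence
$n_z\in\{0,1\}$ for all $z$. A vertex $z\in P(x)$ avoids $C_x\cup C_x^-$, so
it lies below the line. By alignment $x\in Q(z)$. Thus $z$ is not reflex,
and $n_z=1$. This proves the first assertion.

\smallskip
Now let $y\in P(x)$. By alignment $x\in Q(y)$, and both cones point into the
upper halfplane. Write $[\alpha_v,\beta_v]$ for the interval of directions
of a cone $C_v$. For $v=x,y$ it is contained in $(0,\pi)$. It suffices to
show that $n_z\in\{0,1\}$, and that $n_z=1$ only if $z\in P(x)$.

\head{A vertex below the line}
Such a vertex $z$ is adjacent to neither $x$ nor $y$. The corner $x$ is
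reflex exactly when $z\in Q(x)$, and $y$ is reflex exactly when
$z\in P(y)$. By alignment, $z$ is reflex exactly when both $x$ and $y$ are.
So we are done unless all three corners are reflex.

In that case let $\omega_y<\omega_x$ in $(0,\pi)$ be the directions from $z$
to $y$ and to $x$. Since $z\in Q(x)\cap P(y)$ and $z$ avoids both back
cones, $\beta_y<\omega_y<\omega_x<\alpha_x$. For each of the $d$ neighbors
$v$ of $x$, the direction from $y$ to $v$ then lies in $(\beta_y,\pi)$. Thus
$v$ is not adjacent to $y$, and the line $yv$ separates $x$ from $C_y$. This
contradicts the divergence rule.

\head{A vertex above the line}
Now $x$ and $y$ are not reflex, so $n_z\in\{0,1\}$. Suppose that $z$ is
reflex. If $z$ is not adjacent to $x$, then $x\in Q(z)$, and $z\in P(x)$ as
required. It remains to exclude that $xz$ is an edge.

Let $\omega_x<\omega_y$ in $(0,\pi)$ be the directions from $x$ and from $y$
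to $z$. The axis of $z$ has a direction $\theta\in(\omega_x,\omega_y)$. If
$xz$ is an edge, then $C_z$ contains the directions $\theta$ and
$\omega_x+\pi$, and hence $\omega_y$. Thus $y\in C_z^-$. Since $y$ is
perfect, $z$ is tame and owns the light non-edge $zy$. The line $yz$
separates $x$ from the other $d-1$ neighbors of $z$ and from $C_y$. The
directions from $z$ to these neighbors lie in
$[\alpha_z,\omega_y)\subset(\omega_x,\omega_y)$, and $\beta_y<\omega_y$.

First suppose that $\beta_y<\alpha_z$. For each neighbor $v\ne x$ of $z$,
the direction from $y$ to $v$ lies in $(\beta_y,\omega_y)$. So $v$ is not
adjacent to $y$, and the line $yv$ separates $z$ from $C_y$. These $d-1$
vertices together with $z$ contradict the divergence rule.

Finally suppose that $\alpha_z<\beta_y$. The vertices to the left of the
line through $y$ with direction $\beta_y$ are those of $Q(y)$. There are at
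most $k$ of them, and $z$ is one. So the parallel directed line $\Lambda$
through $z$ has at most $k-1$ vertices on its left. We count them again by
turning a line about $z$ from the axis to $\Lambda$. The line points into
$C_z$ throughout, and it starts with $|Q(z)|\ge k-1$ non-neighbors on its
left. Since $z$ is tame, it meets non-neighbors only in $C_z^-$. Their
number on the left therefore cannot decrease under a counterclockwise turn.
All these non-edges are light, so under a clockwise turn it can decrease
only between the first two edges of $z$, counted counterclockwise.

If $\beta_y$ is not between these two edges, then at least $k-1$
non-neighbors and the neighbor $x$ are to the left of $\Lambda$. If it is,
then $d-1$ neighbors are to the left of $\Lambda$. The turn does not meet
$y$, so it loses at most $W-1\le d-2$ non-neighbors. Either way $\Lambda$
has at least $k$ vertices on its left, a contradiction.
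\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:regular}]
Lemma~\ref{lem:defect} gives $X\ge0$, so assume that $n/g$ is odd. If
$d=2$, then $n\equiv2\pmod4$ and $g=2$. Now $X=D(G)-n/4$ is half an odd
integer, so $X\ge\frac12$, as required. For $d\ge4$ it suffices to show
that $W\ge g$. Suppose that $W<g$.

Let $x,y$ be distinct perfect vertices. If $y\in Q(x)$, then $x\in P(y)$,
and Lemma~\ref{lem:order} gives $n-k\le J(x,y)<n$. In the other two cases
it also gives $0<J(x,y)<n$. Hence the numbers $c(x)$ of the perfect vertices
are distinct modulo $n$.

Suppose that $c(y)-c(x)\equiv k$, so that $J(x,y)=k$. Then $y\notin Q(x)$,
because $k<n-k$. By Lemma~\ref{lem:order}, $|P(x)|$ is $k-1$ if $xy$ is an
edge and $k$ otherwise. Reflect the plane and exchange $x$ with $y$. This
preserves $J$ and perfectness, and it exchanges $P$ with $Q$. So the same
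description applies to $|Q(y)|$, and
\[
 |P(x)|=|Q(y)|=2k-1-|P(y)| .
\]
Thus $|P|$ alternates between $k-1$ and $k$ when the number of a perfect
vertex increases by $k$.

Addition of $k$ splits $\mathbb Z/n\mathbb Z$ into $g$ cycles of odd length
$n/g$. Each of them must contain a residue that is not the number of a
perfect vertex. So at least $g$ vertices are not perfect, contrary to
Lemma~\ref{lem:few}.
\end{proof}

\subsection{Pseudolinear drawings}\label{sec:pseudo}

In a \emph{pseudolinear drawing}, the edges are arcs of distinct members of
one arrangement of affine pseudolines. By Levi's enlargement
lemma~\cite{felsner} and local perturbations, we may assume that each pair
of vertices lies on its own pseudoline, which contains no third vertex, and
that no two of these pseudolines meet at infinity. Goodman, Pollack, Wenger,
and Zamfirescu~\cite{gpwz} proved that every finite projective arrangement
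of pseudolines extends to a topological projective plane. Apply this to our
arrangement together with the line at infinity. Parametrize the directions
so that the two ends of each line differ by $\pi$.

The proofs above use only the following facts. Four points are in convex
position, or one is inside the triangle of the others. The rays at a point
are ordered by their directions. There is one line through each point in
each direction, and distinct parallel lines are disjoint. The direction from
$x$ to $z$ lies between those from $x$ to $y$ and from $y$ to $z$, so that
the angles of a triangle sum to $\pi$. These facts hold in every topological
affine plane. Hence our upper bounds on $\crs(G)$ and lower bounds on $D(G)$
hold for pseudolinear drawings.

\subsection{Attainment of the bounds}

Number the vertices of a regular $n$-gon counterclockwise by
$\mathbb Z/n\mathbb Z$. The \emph{length} of a chord is the cyclic distance
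between its ends.

\head{Prescribed number of edges}
Add the chords in order of decreasing length. Add those of length
$\ell<n/2$ in the order $c_j=\{j,j+\ell\}$, $j=1,\dots,n$. Let $T(m)$ be the
number of non-crossing pairs among the first $m$ chords. Diameters cross
pairwise, so for even $n$ and $m\le n/2$ we have $T(m)=0=L_0(m)$.

Put $\delta=n-2\ell$. There are $n(\delta-1)/2$ chords longer than $\ell$.
Assume inductively that $T=L_{\delta-1}$ at this value of $m$. The chord
$c_j$ fails to cross exactly $2+3+\dots+\delta=\binom{\delta+1}2-1$ longer
chords, which is the slope of $L_{\delta-1}$. It fails to cross an earlier
chord $c_i$ exactly when $\ell\le j-i\le n-\ell$. Hence, for
$m=n(\delta-1)/2+\ell+q$ with $-\ell\le q\le n-\ell$,
\[
 T(m)-L_{\delta-1}(m)=\sum_{1\le i\le q}\min(i,\delta+1),\qquad
 L_\delta(m)-L_{\delta-1}(m)=(\delta+1)\Bigl(q-\frac\delta2\Bigr).
\]
Thus $T=L_{\delta-1}$ for $q\le0$ and $T=L_\delta$ for $q\ge\delta$. The
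induction continues, since $L_\delta=L_{\delta+1}$ at $m=n(\delta+1)/2$.
The remaining range $0<q<\delta$ is the range $|2m-\delta n|<\delta$. There
\[
 T-\max(L_{\delta-1},L_\delta)
 =\min\Bigl\{\binom{q+1}2,\binom{\delta-q+1}2\Bigr\}
 \le\frac{\delta(\delta+2)}8 .
\]
This completes the proof of Theorem~\ref{thm:edges}. Whenever its bound is
attained, so is the first bound of Theorem~\ref{thm:disjoint}.

\head{Regular graphs (cf.~\cite{afh})}
Start with the $(d+1)$-regular graph of all chords of length at least $k$.
The chords of length $k$ form $g$ cycles of length $n/g$. If $n/g$ is even,
delete a perfect matching from each cycle. If $n/g$ is odd, then $g$ is
even. In this case delete the chords $\{i,i+k+1\}$ for $i=0,2,\dots,g-2$,
and call their ends \emph{special}. Each cycle contains one special vertex.
Delete the perfect matching of the rest of that cycle.

Before the deletion, $\sigma(x,u)+\sigma(u,x)=0$ on every edge, by symmetry.
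The deletion changes all the values $\sigma(x,u)$ on the remaining edges at
$x$ by the same amount $\tau_x=\pm\frac12$, with one exception at each
special vertex. The exceptions are the edge $\{i,i+k\}$ at $i$ and the edge
$\{i+1,i+k+1\}$ at $i+k+1$, where the change is $-\tau_x$. The two ends of
such an edge have the same $\tau$, so $\eta=0$ on it. Hence
$\eta(xu)\in\{0,2\tau_x\}$ for all edges at $x$, and
$\sum_{u\sim x}\eta(xu)^2=|\mu(x)|$.

All non-edges are clean except the $g/2$ deleted chords of length $k+1$,
which have $b=d-1$. By~\eqref{eq:balance}, $|\mu(x)|$ is $h-1$ at special
vertices and $h$ elsewhere. All vertices are pointed, so~\eqref{eq:excess}
is an equality. It gives $X=0$ if $n/g$ is even, and
$X=-\frac g4+\frac g2(d-1)=g(2d-3)/4$ if $n/g$ is odd. This completes the
proof of Theorem~\ref{thm:regular}.

\subsection*{AI usage}
The proofs and the text were produced by Claude. They have not been checked
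by computer.

\end{document}
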